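\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{qn}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\HAT}{\widehat}
\newcommand{\map}{\rightarrow}
\newcommand{\A}{\mathcal A}
\newcommand{\BB}{\mathcal B}
\newcommand{\GG}{\mathcal G}
\newcommand{\YY}{\mathcal Y}
\newcommand{\Z}{\mathbb Z}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}

\title[Lifting CT maps from coned-off spaces]{On lifting Cannon-Thurston maps from coned-off spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20F65, 20F67 (Primary), 20F06 (Secondary)}
\keywords{Cannon-Thurston map, coned-off space, hyperbolic groups, complexes of groups}

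\begin{abstract}
Suppose $H<G$ are hyperbolic groups and $\HAT H$, $\HAT G$ are obtained by coning off subgroups which are quasiconvex in $G$. Sardar and Tomar proved that $H\map G$ admits the Cannon-Thurston (CT) map if $\HAT H\map\HAT G$ satisfies Mitra's criterion. {\em What remains true if $\HAT H\map \HAT G$ is only known to admit the CT map?} We show that $H\map G$ then admits the CT map exactly when no point of $\partial\HAT H$ with unbounded penetration into the coned-off cosets is identified with another point, and that this is equivalent to Mitra's criterion for $\HAT H\map\HAT G$. It follows that $H$ is quasiconvex if and only if $\partial\HAT H\map\partial\HAT G$ is injective. We also construct a small cancellation group $G$ with a free subgroup $H$ such that, after one cyclic subgroup is coned off, $\HAT H\map\HAT G$ is a proper embedding with a CT map while $H\map G$ has none. This gives a negative answer to a problem of Sardar and Tomar on complexes of hyperbolic groups, with all local groups quasiconvex. For general hyperbolic spaces we extend their theorem to a necessary and sufficient condition which needs neither local finiteness nor quasiconvexity in the ambient space.
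\end{abstract}
\maketitle

\section{Introduction}

Suppose $Y\subset X$ are hyperbolic spaces and $Y$ is properly embedded in $X$. Let $\BB$ be a family of uniformly quasiconvex subsets of $X$. Let $\A$ be a family of subsets of $Y$, uniformly quasiconvex in both spaces, each contained in a member of $\BB$. Coning off these families as in \cite{farb} produces hyperbolic spaces $\HAT X$ and $\HAT Y$. Sardar and Tomar asked the following.

\begin{qn}[{\cite[Question 1.1(1)]{ST}}]\label{qn}
Does the existence of the Cannon-Thurston (CT) map for $\HAT Y\map\HAT X$ imply its existence for $Y\map X$?
\end{qn}

Their main theorem \cite[Theorem 1]{ST} gives the CT map for $Y\map X$ when $\BB$ is locally finite and $\HAT Y\map \HAT X$ satisfies Mitra's criterion (Definition \ref{def: ct}). For spaces which are not proper, this criterion is stronger than the existence of the CT map. They also show that Question \ref{qn} has a negative answer in general, using a hyperbolic plane with rays attached. That example does not come from a pair of groups, whereas all their applications do.

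In this paper we sharpen their theorem for spaces and settle Question \ref{qn} for groups. The result for spaces is as follows.

\smallskip
{\bf Theorem 1.} (Theorem \ref{thm: spaces}) {\em Suppose $f:Y\map X$ is a coarsely Lipschitz proper embedding of hyperbolic spaces and $\HAT Y$ is obtained by coning off any family $\A$ of uniformly quasiconvex subsets of $Y$. Then $f$ satisfies Mitra's criterion if and only if
\begin{enumerate}
\item[(a)] it does so uniformly on the members of $\A$, and
\item[(b)] it does so as a map from $(Y,d_{\HAT Y})$ to $X$.
\end{enumerate}
Condition (a) holds if the sets $f(A)$, $A\in\A$, are uniformly quasiconvex. Condition (b) holds if $\HAT Y\map\HAT X$ satisfies Mitra's criterion.}

\smallskip
In particular, local finiteness can be dropped from \cite[Theorem 1(1)]{ST}. A uniformity condition like (a) occurs in the reduction theorem of Das and Mj \cite[Theorem 3.1]{das-mj}, where the map of coned-off spaces is an isometric embedding.

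For groups, the obstruction can be read off from the boundary map of the coned-off spaces. We say that a point of $\partial\HAT H\subset\partial H$ has {\em unbounded penetration} if a geodesic ray converging to it fellow travels coned-off cosets for arbitrarily long times (Definition \ref{def: pen}). Our main theorem is the following.

\smallskip
{\bf Theorem 2.} (Theorem \ref{thm: main}) {\em Suppose $H<G$ are hyperbolic groups. Suppose $K_1,\dots,K_n<G$ and $K'_1,\dots,K'_m<H$ are quasiconvex in $G$, and each $K'_j$ lies in a conjugate of some $K_i$. Let $\HAT G$ and $\HAT H$ be the corresponding coned-off Cayley graphs, and suppose $\HAT\iota:\HAT H\map\HAT G$ admits the CT map $\partial\HAT\iota$. Then the following are equivalent:
\begin{enumerate}
\item The inclusion $H\map G$ admits the CT map.
\item The map $\HAT\iota$ satisfies Mitra's criterion.
\item The map $\partial\HAT\iota$ identifies no point of unbounded penetration with another point.
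\end{enumerate}
Moreover, $H$ is quasiconvex in $G$ if and only if $\partial\HAT\iota$ is injective.}

\smallskip
The implication (2)$\Rightarrow$(1) is the theorem of Sardar and Tomar, and they prove the last assertion assuming (2); see \cite[Section 4.1]{ST}. The implication (1)$\Rightarrow$(3) is a variant of the fact that CT maps are injective over conical limit points; see \cite{JKLO}. The substance of Theorem 2 lies in (3)$\Rightarrow$(1) and (1)$\Rightarrow$(2).

Next we show that these three conditions can fail.

\smallskip
{\bf Theorem 3.} (Theorem \ref{thm: example}) {\em There are a finitely presented $C'(1/18)$ group $G$, a free subgroup $H$ of rank four, and a cyclic free factor $K$ of $H$ which is malnormal in $G$, with the following property. After the cosets of $K$ are coned off, $\HAT H\map\HAT G$ is a proper embedding and admits the CT map, but $H\map G$ does not admit the CT map.}

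\smallskip
The first pair of hyperbolic groups without a CT map is due to Baker and Riley \cite{BR}; for later examples see \cite{HMS} and, for an action on a real hyperbolic space, \cite{dular}. From \cite{BR}, and from its analysis by Halder, Mj and Sardar \cite{HMS}, we borrow the idea of placing a free product inside an amalgam of HNN extensions defined by Rips words \cite{rips}. In their examples, a boundary point of one free factor is sent to a fixed point of the other, cyclic, factor. Hence no CT map survives when that factor is coned off. Theorem 2 tells us to send the point instead to a nonperiodic ray containing longer and longer powers of a generator $b$ of $K$. We arrange this with the ray $sb\,sb^3\,sb^7\cdots$, which is produced by a binary counter built into the relations.

\smallskip
{\bf A problem on complexes of hyperbolic groups}\\
In \cite{ST}, a developable complex of groups $(\GG,\YY)$ over a finite connected simplicial complex is called a {\em complex of hyperbolic groups} if its local groups and its universal cover $B$ are hyperbolic and its local maps are quasiisometric embeddings. Suppose the restriction to a connected subcomplex $\YY_1$ is also a complex of hyperbolic groups, with universal cover $B_1$. Suppose $G_1=\pi_1(\GG,\YY_1)$ injects into $G=\pi_1(\GG,\YY)$, both groups are hyperbolic, and $B_1\map B$ admits the CT map. Problem 2 of \cite{ST} asks whether $G_1\map G$ admits the CT map. By \cite[Theorem 3]{ST} it does if the local groups are quasiconvex in $G$ and $B_1\map B$ satisfies Mitra's criterion.

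\smallskip
{\bf Theorem 4.} (Corollaries \ref{cor: complexes} and \ref{cor: problem}) {\em In this situation, suppose the local groups are quasiconvex in $G$.
\begin{enumerate}
\item $G_1\map G$ admits the CT map if and only if $B_1\map B$ satisfies Mitra's criterion.
\item $G_1$ is quasiconvex in $G$ if and only if $\partial B_1\map\partial B$ is injective.
\item The CT map for $G_1\map G$ need not exist, even if $\YY$ is $2$-dimensional, $\YY_1$ is a graph, one vertex group is $\Z$ and all other local groups are trivial.
\end{enumerate}}

\subsection{Outline of the paper}
Section \ref{sec: prelim} fixes notation. Theorems 1 and 2 are proved in Section \ref{sec: electric}, and their consequences are collected in Section \ref{sec: cons}. Section \ref{sec: example} contains the counterexamples.

\section{Preliminaries}\label{sec: prelim}

\subsection{Hyperbolic spaces and their boundaries}
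Our reference for this subsection is \cite[Chapters III.H and III.$\Gamma$]{BH}. All spaces are geodesic and have a base point. A group is identified with a Cayley graph based at $1$. We write $[x,y]_X$ for a geodesic, $N_r(A)$ for a closed neighborhood, $|x|_X$ for the distance to the base point $x_0$, and
$$(x.y)^X=\tfrac12\big(|x|_X+|y|_X-d_X(x,y)\big)$$
for the Gromov product. A hyperbolicity constant $\delta$ is chosen so that triangles are $\delta$-slim and
\begin{equation}\label{eq: hyp}
(x.z)\geq\min\{(x.y),(y.z)\}-\delta,\qquad (x.y)\leq d(x_0,[x,y])\leq (x.y)+\delta.
\end{equation}
We denote the sequential boundary by $\partial X$ and the limit set of $A\subset X$ by $\Lambda(A)$. If $x_n\map\xi\in\partial X$, then $y_n\map\xi$ if and only if $(x_n.y_n)\map\infty$. In that case any points $z_n\in[x_n,y_n]$ also converge to $\xi$. If $A$ is $k$-quasiconvex, then a geodesic ray converging to a point of $\Lambda(A)$ eventually stays in $N_r(A)$, where $r$ depends only on $\delta$ and $k$.

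A subgroup of a hyperbolic group is quasiconvex exactly when it is finitely generated and undistorted, and the intersection of two such subgroups is quasiconvex. We shall also use the following.

\begin{lemma}[{\cite[Proposition 9.4]{hruska}}]\label{lem: coarse int}
Suppose $U,V$ are subgroups of a finitely generated group. For every $r$ there is $r'$ such that $N_r(U)\cap N_r(V)\subset N_{r'}(U\cap V)$.
\end{lemma}

\subsection{Cannon-Thurston maps}
A map $f:Y\map X$ is a {\em proper embedding} if $d_Y(y,y')$ is bounded above in terms of any upper bound for $d_X(f(y),f(y'))$.

\begin{defn}\label{def: ct}
Suppose $f:Y\map X$ is a base point preserving map of hyperbolic spaces.

(1) We say that $f$ {\em extends to} $\xi\in\partial Y$ if there is $p\in\partial X$ such that $f(y_n)\map p$ whenever $y_n\map\xi$. If $f$ extends to every point, then $f$ {\em admits the CT map} $\partial f:\xi\mapsto p$.

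(2) We say that $f$ satisfies {\em Mitra's criterion} if for every $M$ there is $N$ such that $(y.y')^Y\geq N$ implies $(f(y).f(y'))^X\geq M$. If this is required only of pairs $y,y'$ lying in a common member of a family $\A$, with $N$ independent of the member, then $f$ satisfies the criterion {\em uniformly on $\A$}.
\end{defn}

By \eqref{eq: hyp}, (2) agrees with the usual formulation in terms of geodesics avoiding balls. A CT map is automatically continuous, and Mitra's criterion implies that it exists; see \cite[Section 2.4]{ST}. We need three results of Mitra.

\begin{theorem}\label{thm: mitra}
Suppose $H<G$ are hyperbolic groups.
\begin{enumerate}
\item \cite[Lemma 2.1]{mitra-trees} The inclusion admits the CT map if and only if it satisfies Mitra's criterion.
\item \cite{mitra-scott}, \cite[Proposition 2.13]{JKLO} $H$ is quasiconvex if and only if the CT map exists and is injective.
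\item \cite[Section 3]{mitra-trees} The CT map exists if $H$ is a vertex group in a decomposition of $G$ as a finite graph of hyperbolic groups whose edge groups are quasiisometrically embedded in the vertex groups.
\end{enumerate}
\end{theorem}

\section{Electric geometry and the lifting of CT maps}\label{sec: electric}

\subsection{Coned-off spaces}
Suppose $X$ is $\delta$-hyperbolic and $\A$ is a family of $k$-quasiconvex subsets. The space $\HAT X$ is obtained by adding a cone point for each $A\in\A$ and joining it to every point of $A$ by an edge of length $1$. As in \cite{ST} we assume that $\HAT X$ is geodesic, which is automatic for Cayley graphs. Since $X$ is $1$-dense in $\HAT X$, we test CT maps and Mitra's criterion for coned-off spaces only on points of the original spaces.

A point of $\partial X$ is {\em horizontal} if the quasigeodesic rays converging to it are unbounded in $\HAT X$. It is {\em vertical} if it lies in $\Lambda(A)$ for some $A\in\A$. The sets of such points are denoted by $\partial_hX$ and $\partial_vX$.

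\begin{prop}\label{prop: cone}
\begin{enumerate}
\item \cite[Proposition 2.10]{DM}, \cite[Proposition 2.6]{KR} The space $\HAT X$ is hyperbolic. For $x,y\in X$, the geodesics $[x,y]_X$ and $[x,y]_{\HAT X}$ are at uniformly bounded Hausdorff distance in $\HAT X$.
\item \cite[Theorem 3.2]{DT}, \cite[Section 3.2]{ST} There is a homeomorphism $\partial_hX\map\partial\HAT X$. A sequence in $X$ converges to a point of $\partial_hX$ if and only if it converges in $\HAT X$ to the corresponding point.
\item \cite[Theorem 2]{ST} If $\A$ is locally finite, i.e. each ball meets only finitely many members, then $\partial X=\partial_hX\sqcup\partial_vX$.
\end{enumerate}
\end{prop}

From now on we identify $\partial\HAT X$ with $\partial_hX$. By (1), there is a constant $D_{\ref{prop: cone}}$ such that for all $x,y\in X$,
\begin{equation}\label{eq: compare}
\big|(x.y)^{\HAT X}-d_{\HAT X}(x_0,[x,y]_X)\big|\leq D_{\ref{prop: cone}},\qquad (x.y)^{\HAT X}\leq (x.y)^X+D_{\ref{prop: cone}}.
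\end{equation}

The next lemma takes the place of local finiteness.

\begin{lemma}\label{lem: subdivide}
Given $R\geq0$ there are $n=n(\delta,k,R)$ and $r=r(\delta,k,R)$ such that the following holds:

Suppose $z,z'\in X$ and $d_{\HAT X}(z,z')\leq R$. Then any geodesic $[z,z']_X$ contains points $z=w_0,w_1,\dots,w_n=z'$ such that, for each $i$, either $d_X(w_i,w_{i+1})\leq r$ or $w_i,w_{i+1}\in N_r(A)$ for some $A\in\A$.
\end{lemma}
\begin{proof}
A geodesic of $\HAT X$ provides points $z=p_0,\dots,p_n=z'$ of $X$, with $n$ depending only on $R$, such that consecutive points are within distance $R$ in $X$ or lie in a common member of $\A$. The $n$ closed sets $N_{n\delta}([p_i,p_{i+1}]_X)$ cover $[z,z']_X$. If $w_j\neq z'$ has been chosen, then one of these sets contains both $w_j$ and a later point of $[z,z']_X$. Let $w_{j+1}$ be the last point of the geodesic in that set. No set is used twice, so we reach $z'$ in at most $n$ steps. Repeat the last point if necessary and take $r=2n\delta+k+R$.
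\end{proof}

\subsection{The theorem for spaces}

\begin{theorem}\label{thm: spaces}
Suppose $f:Y\map X$ is a coarsely Lipschitz proper embedding of hyperbolic spaces and $\A$ is a family of uniformly quasiconvex subsets of $Y$. Then $f$ satisfies Mitra's criterion if and only if the following hold:
\begin{enumerate}
\item[(a)] $f$ satisfies Mitra's criterion uniformly on $\A$.
\item[(b)] For every $M$ there is $N$ such that $(y.y')^{\HAT Y}\geq N$ implies $(f(y).f(y'))^X\geq M$.
\end{enumerate}
Condition (a) holds if the sets $f(A)$ are uniformly quasiconvex in $X$. Condition (b) holds if $\HAT Y\map\HAT X$ satisfies Mitra's criterion, where $\HAT X$ is obtained by coning off any family of uniformly quasiconvex subsets of $X$.
\end{theorem}
\begin{proof}
Condition (a) is clearly necessary. The second inequality of \eqref{eq: compare}, applied in $Y$, shows that (b) is necessary. Applied in $X$, it gives the last assertion.

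Assume (a) and (b), and fix $M$. By (b) and \eqref{eq: compare} there is $R$ such that
\begin{equation}\label{eq: far}
d_{\HAT Y}(y_0,[u,v]_Y)\geq R\quad\Longrightarrow\quad (f(u).f(v))^X\geq M.
\end{equation}
Let $n,r$ be given by Lemma \ref{lem: subdivide} for $Y$ and the distance $2R$. Suppose $\gamma=[y,y']_Y$ satisfies $d_Y(y_0,\gamma)\geq N$. We show that $(f(y).f(y'))^X\geq M-2\delta$ when $N$ is large.

By \eqref{eq: far} we may assume that $\gamma$ meets the closed $R$-ball of $\HAT Y$ about $y_0$. Let $z$ and $z'$ be its first and last points in this ball. Then $(f(y).f(z))^X\geq M$. Indeed, this follows from \eqref{eq: far} if $y\neq z$, and from properness, for large $N$, if $y=z$. In the same way $(f(z').f(y'))^X\geq M$.

Subdivide $[z,z']_Y\subset\gamma$ by points $w_0,\dots,w_n$ as in Lemma \ref{lem: subdivide}. We claim that $(f(w_i).f(w_{i+1}))^X\geq M+n\delta$ once $N$ is large in terms of $M$. If $d_Y(w_i,w_{i+1})\leq r$, this holds because $f$ is proper and coarsely Lipschitz. Otherwise there are points $a,a'$ in one member of $\A$, within distance $r$ of $w_i,w_{i+1}$ respectively. Then $(a.a')^Y\geq N-\delta-2r$, and the claim follows from (a) and the coarse Lipschitz property. Now \eqref{eq: hyp} gives $(f(z).f(z'))^X\geq M$, and then $(f(y).f(y'))^X\geq M-2\delta$.

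Finally, suppose the sets $f(A)$ are $k$-quasiconvex, and let $a,a'\in A$. Choose $a=a_0,a_1,\dots,a_l=a'$ in $A$ whose images are $k$-close to points placed at unit intervals along $[f(a),f(a')]_X$. Since $f$ is a coarsely Lipschitz proper embedding, $i\mapsto a_i$ is a uniform quasigeodesic of $Y$. Hence $[f(a),f(a')]_X$ lies in a uniform neighborhood of $f([a,a']_Y)$, and (a) follows from properness.
\end{proof}

\subsection{The main theorem}\label{sec: main}
Throughout this subsection we work in the following set up.
\begin{enumerate}
\item $H<G$ are hyperbolic groups and $\iota:H\map G$ is the inclusion. The generating set of $G$ contains that of $H$, so that $d_G\leq d_H$.
\item $K_1,\dots,K_n<G$ and $K'_1,\dots,K'_m<H$ are quasiconvex in $G$, and each $K'_j$ is contained in a conjugate of some $K_i$. Note that $K'_j$ is undistorted, and hence quasiconvex, in $H$.
\item $\HAT H$ is obtained by coning off the family $\A$ of left cosets of the $K'_j$ in $H$, and $\HAT G$ by coning off the family $\BB$ of left cosets of the $K_i$ in $G$. Both families are locally finite.
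\item The induced map $\HAT\iota:\HAT H\map\HAT G$ admits the CT map.
\end{enumerate}
None of the conclusions depends on the choice of generating sets.

\begin{defn}\label{def: pen}
A point $\eta\in\partial_hH$ has {\em unbounded penetration} if for some (equivalently, any) geodesic ray $\gamma$ of $H$ converging to $\eta$ there is $r$ such that
$$\sup_{A\in\A}\diam_H\big(\gamma\cap N_r(A)\big)=\infty.$$
\end{defn}

\begin{lemma}\label{lem: landing}
For each $\xi\in\partial H$ there is $\xi_G\in\partial G$ such that every geodesic ray $\gamma$ of $H$ with $\gamma(\infty)=\xi$ converges to $\xi_G$ in $G$. Moreover, there is $\epsilon>0$ such that the following hold:
\begin{enumerate}
\item If $\xi$ is horizontal, then $\iota$ extends to $\xi$, and $\xi_G=\partial\HAT\iota(\xi)$ is horizontal.
\item If $\xi$ is vertical, then $\xi_G$ is vertical and $d_G(\gamma(t),\gamma(t'))\geq2\epsilon|t-t'|-C$ for a constant $C$ depending on $\gamma$.
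\item If $\eta\neq\zeta$ and $\eta_G=\zeta_G$, then $\eta$ and $\zeta$ are both horizontal.
\end{enumerate}
\end{lemma}
\begin{proof}
By Proposition \ref{prop: cone}(2), statement (1) is a reformulation of hypothesis (4). A ray converging to a vertical point stays at bounded distance from a coset of some $K'_j$, and hence from a member of $\BB$. Since the finitely many $K'_j$ are undistorted in $G$, this gives (2).

In (3), the points $\eta,\zeta$ are of the same type by (1) and (2). If they were vertical, rays converging to them would be asymptotic quasigeodesics of $G$. They would then be at finite Hausdorff distance in $G$, and hence in $H$, contradicting $\eta\neq\zeta$.
\end{proof}

The following proposition is the key step. It converts a failure of continuity at a vertical point into an identification of two horizontal points. The choice of the times $t_n$ in the proof is in the spirit of the Pliss lemma from dynamics.

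\begin{prop}\label{prop: key}
Suppose $\iota$ does not admit the CT map. Then there are distinct points $\eta,\zeta\in\partial_hH$ such that $\eta_G=\zeta_G$ and $\eta$ has unbounded penetration.
\end{prop}
\begin{proof}
In this proof $|\cdot|$ and Gromov products refer to $G$, and all parameters of geodesics are integers. The map $\iota$ fails to extend to some point $\xi$, which must be vertical. Thus there are $y_n\in H$ converging to $\xi$ in $H$, and converging in $G$ to a boundary point other than $\xi_G$. Let $\gamma_n:[0,N_n]\map H$ be a geodesic of $H$ from $1$ to $y_n$. We may assume that the $\gamma_n$ converge to a ray $\gamma$, necessarily with $\gamma(\infty)=\xi$.

\smallskip
{\bf Step 1.} {\em Construction of a line.} With $\epsilon$ as in Lemma \ref{lem: landing}, put
$$\phi_n(t)=d_G(\gamma_n(t),y_n)-|y_n|-\epsilon t=|\gamma_n(t)|-2(\gamma_n(t).y_n)-\epsilon t.$$
The points $\gamma(t)$ and $y_n$ have different limits in $\partial G$, so $\limsup_n(\gamma(t).y_n)$ is bounded independently of $t$. By Lemma \ref{lem: landing}(2), there is $C$ with $\liminf_n\phi_n(t)\geq\epsilon t-C$ for every $t$. Choose $t_n$ maximizing $\phi_n$. Then $\phi_n(t_n)\map\infty$. Since $\phi_n(t)\leq\min\{t,N_n-t\}$, both $t_n$ and $N_n-t_n$ tend to infinity.

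Let $\ell_n(t)=\gamma_n(t_n)^{-1}\gamma_n(t_n+t)$ and $z_n=\gamma_n(t_n)^{-1}y_n$. After passing to a subsequence we may assume the following:
\begin{itemize}
\item The $\ell_n$ converge to a geodesic line $\ell$ of $H$. We put $\eta=\ell(-\infty)$ and $\zeta=\ell(\infty)$, so that $z_n\map\zeta$ in $H$.
\item In $G$ the points $z_n$ converge to some $p\in\partial G$.
\item For every $x\in G$ the half-integers $(x.z_n)\in[0,|x|]$ are eventually equal to a number $P(x)$.
\end{itemize}
A sequence $x_k$ converges to $p$ if and only if $P(x_k)\map\infty$. In the limit, the inequality $\phi_n(t_n+t)\leq\phi_n(t_n)$ becomes
\begin{equation}\label{eq: slope}
|\ell(t)|-2P(\ell(t))\leq\epsilon t\qquad\text{for all }t\in\Z.
\end{equation}

\smallskip
{\bf Step 2.} {\em The two ends of $\ell$ are identified.} By \eqref{eq: slope},
\begin{equation}\label{eq: linear}
P(\ell(-t))\geq\epsilon t/2\qquad\text{for }t\geq0.
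\end{equation}
Hence $\eta_G=p$. If $\zeta$ is horizontal, then $\zeta_G=p$, because $\iota$ extends to $\zeta$ and $z_n\map\zeta$. If $\zeta$ is vertical, then \eqref{eq: slope} and Lemma \ref{lem: landing}(2) give $2P(\ell(t))\geq\epsilon t-C'$ for $t\geq0$, and again $\zeta_G=p$. Thus $\eta_G=\zeta_G$, and both points are horizontal by Lemma \ref{lem: landing}(3).

\smallskip
{\bf Step 3.} {\em The quantity $|\ell(-t)|-P(\ell(-t))$ does not tend to infinity with $t$.} Fix an integer $R>2\delta/\epsilon$. Suppose $|x|-P(x)>R+\delta$ and $d_G(x,x')\leq R$. Then $(x.x')\geq|x|-R>P(x)+\delta$. On the other hand $P(x)\geq\min\{(x.x'),P(x')\}-\delta$ by \eqref{eq: hyp}. Therefore $P(x')\leq P(x)+\delta$. If the quantity tended to infinity, this would give $P(\ell(-jR))\leq j\delta+C''$ for all $j\geq 0$, contradicting \eqref{eq: linear}.

\smallskip
{\bf Step 4.} {\em The point $\eta$ has unbounded penetration.} By Step 3 there are $s_k\map\infty$ such that $|x_k|-P(x_k)$ is bounded, where $x_k=\ell(-s_k)$. Choose $n_k$ so large that $\ell_{n_k}=\ell$ on $[-s_k,0]$ and $(x_k.z_{n_k})=P(x_k)$. The geodesic $t\mapsto x_k^{-1}\ell_{n_k}(t-s_k)$, $t\geq0$, starts at $1$, passes through $x_k^{-1}$ at time $s_k$, and ends at $x_k^{-1}z_{n_k}$. Along a subsequence these geodesics converge to a ray $\sigma$ of $H$. Then both $x_k^{-1}$ and $x_k^{-1}z_{n_k}$ converge to $\sigma(\infty)$ in $H$. However,
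$$(x_k^{-1}.\,x_k^{-1}z_{n_k})=|x_k|-(x_k.z_{n_k})$$
is bounded. So $\iota$ does not extend to $\sigma(\infty)$, and this point is vertical. Hence $\sigma\subset N_r(A)$ for some $r$ and some $A\in\A$. Every finite segment of $\sigma$ is an $H$-translate of a segment of $\ell|_{(-\infty,0]}$, and the assertion follows.
\end{proof}

To recover Mitra's criterion we need to know how geodesics between points of $H$ meet the members of $\BB$. Let $W$ be the union of all geodesics of $G$ with both end points in $H$. This set is $H$-invariant and has the same limit set in $\partial G$ as $H$.

\begin{lemma}\label{lem: hull}
Suppose $\iota$ admits the CT map. Given $B\in\BB$ and $r\geq0$ there is $C$ such that the following holds:

For every $w\in W\cap N_r(B)$ there is $h\in H$ with $d_G(w,h)\leq C$ and $|h|_{\HAT H}\leq C$.
\end{lemma}
\begin{proof}
Write $B=gK_i$, and put $S=H\cap gK_ig^{-1}$ and $I=W\cap N_r(B)$. The set $I$ is $S$-invariant. After enlarging $r$, it contains every geodesic of $G$ with end points in $S$. For $A=hK'_j\in\A$ let $S_A=hK'_jh^{-1}\cap gK_ig^{-1}$. This is a subgroup of $S$ which is quasiconvex in $G$.

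A point $p\in\Lambda(I)$ is vertical and lies in the image of $\partial\iota$. By Lemma \ref{lem: landing}(1), $p=\xi_G$ with $\xi$ vertical, so $p$ is a limit point of some $A\in\A$. By Lemma \ref{lem: coarse int}, a geodesic ray converging to $p$ stays at bounded distance from $S_A$.

We deduce that $I$ lies in a bounded neighborhood of $S$. Otherwise, translating by elements of $S$, we find $x_n\in I$ with $d_G(x_n,S)=|x_n|_G\map\infty$. A subsequence of the geodesics $[1,x_n]_G$ converges to a ray $\sigma$ with $\sigma(\infty)\in\Lambda(I)$ and $d_G(\sigma(t),S)=t$. This contradicts the previous paragraph. In particular $S$ is quasiconvex in $G$.

It remains to show that $S$ is bounded in $\HAT H$. We may assume that $S$ is infinite. The compact set $\Lambda(S)$ is the union of the countably many closed sets $\Lambda(S_A)$, so one of them has nonempty interior in $\Lambda(S)$ by Baire's theorem. Either $S$ is two-ended or it acts minimally on $\Lambda(S)$. In both cases finitely many translates $s_l\Lambda(S_A)$, $s_l\in S$, cover $\Lambda(S)$. Hence all geodesic rays from $1$ to $\Lambda(S)$ lie in a bounded neighborhood of the quasiconvex set $U=\bigcup_ls_lS_A$. Every element of $S$ is uniformly close to such a ray, since it is uniformly close to a translate of a fixed line with ends in $\Lambda(S)$. Thus $S$ lies in a bounded neighborhood of $U$ in $G$, and so also in $H$. Finally, $U$ is bounded in $\HAT H$.
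\end{proof}

\begin{theorem}\label{thm: main}
Under hypotheses (1)-(4) above, the following are equivalent:
\begin{enumerate}
\item $\iota$ admits the CT map.
\item $\HAT\iota$ satisfies Mitra's criterion.
\item If $\eta\in\partial\HAT H$ has unbounded penetration and $\partial\HAT\iota(\zeta)=\partial\HAT\iota(\eta)$, then $\zeta=\eta$.
\end{enumerate}
Moreover, $H$ is quasiconvex in $G$ if and only if $\partial\HAT\iota$ is injective.
\end{theorem}
\begin{proof}
Theorem \ref{thm: spaces} gives (2)$\Rightarrow$(1), and Proposition \ref{prop: key} gives (3)$\Rightarrow$(1).

\smallskip
(1)$\Rightarrow$(3). Suppose $\eta\neq\zeta$ violate (3), and join them by a geodesic line of $H$. For some $r$ this line contains segments, of lengths tending to infinity, each lying in the $r$-neighborhood of a member of $\A$. Translate the middle vertices of these segments to $1$. By local finiteness, a subsequence of the translated lines converges to a line contained in $N_r(A)$ for a single $A\in\A$. Its ends are distinct vertical points. They have the same image under $\partial\iota$, by continuity and equivariance. This contradicts Lemma \ref{lem: landing}(3).

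\smallskip
(1)$\Rightarrow$(2). Suppose $x,y\in H$ and $(x.y)^{\HAT G}\leq R$. We must bound $(x.y)^{\HAT H}$. All bounds below depend only on $R$. By \eqref{eq: compare} and slimness of triangles, after possibly exchanging $x$ and $y$, there is $w\in[1,x]_G$ with
$$d_G(w,[x,y]_G)\leq\delta,\qquad |w|_{\HAT G}\leq R+D_{\ref{prop: cone}}+\delta.$$
Subdivide $[1,w]_G\subset W$ by points $1=w_0,\dots,w_n=w$ as in Lemma \ref{lem: subdivide}, with constant $r$.

We find by induction $h_i\in H$ such that $d_G(w_i,h_i)$ and $|h_i|_{\HAT H}$ are at most a constant $C_i$. Take $h_0=1$. If $d_G(w_i,w_{i+1})\leq r$, take $h_{i+1}=h_i$. Otherwise $w_i,w_{i+1}\in N_r(B)$ for some $B\in\BB$. Then $h_i^{-1}B$ is one of the finitely many members of $\BB$ which meet the ball of radius $C_i+r$ about $1$. So Lemma \ref{lem: hull} applies, with a uniform constant, to $h_i^{-1}w_{i+1}\in W\cap N_r(h_i^{-1}B)$. It yields an element $h$, and we take $h_{i+1}=h_ih$.

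Now $[x,y]_G$ passes boundedly close to $h_n$. By Theorem \ref{thm: mitra}(1), applied to $h_n^{-1}x$ and $h_n^{-1}y$, the distance $d_H(h_n,[x,y]_H)$ is bounded. Since $|h_n|_{\HAT H}\leq C_n$, \eqref{eq: compare} bounds $(x.y)^{\HAT H}$.

\smallskip
If $\partial\HAT\iota$ is injective, then (3) holds and so $\partial\iota$ exists. It is injective by Lemma \ref{lem: landing}(3), and $H$ is quasiconvex by Theorem \ref{thm: mitra}(2). Conversely, if $H$ is quasiconvex, then $\partial\HAT\iota$ is a restriction of the injective map $\partial\iota$.
\end{proof}

\section{Consequences}\label{sec: cons}

\subsection{Application to hyperbolic groups}
Theorem \ref{thm: spaces} allows the subgroups $K'_j$ to be distorted in $G$.

\begin{cor}
Suppose $H<G$ are hyperbolic groups, $K_1,\dots,K_n$ are quasiconvex in $G$, and $K'_j=H\cap g_jK_{i_j}g_j^{-1}$ is quasiconvex in $H$ for $1\leq j\leq m$. Suppose $\HAT H\map\HAT G$ satisfies Mitra's criterion. Then $H\map G$ admits the CT map if and only if each $K'_j\map G$ does.
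\end{cor}
\begin{proof}
Necessity follows by composing CT maps. For sufficiency we check condition (a) of Theorem \ref{thm: spaces}. By Theorem \ref{thm: mitra}(1), Mitra's criterion holds on each single coset $hK'_j$. This coset lies in the $|g_j|_G$-neighborhood of $hg_jK_{i_j}$, and for each $j$ the assignment $hK'_j\mapsto hg_jK_{i_j}$ is injective. The cosets of the $K_i$ are uniformly quasiconvex and form a locally finite family. Hence, given $M$, in all but finitely many cosets $hK'_j$ any two points have Gromov product at least $M$ in $G$. This gives the uniformity.
\end{proof}

\subsection{Application to complexes of groups}
We refer to \cite[Chapter III.$\mathcal C$]{BH} for complexes of groups. Suppose $(\GG,\YY)$ is a developable complex of groups over a finite connected simplicial complex, with finitely generated fundamental group $G$. Then an orbit map gives an equivariant quasiisometry from $G$, with the cosets of the local groups coned off, to the universal cover $B$. See \cite[Theorem 5.1]{CC} and \cite[Section 4.2]{ST}.

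\begin{cor}\label{cor: complexes}
Suppose $G$ is hyperbolic and the local groups are quasiconvex in $G$. Let $\YY_1\subset\YY$ be a connected subcomplex such that $G_1=\pi_1(\GG,\YY_1)$ is hyperbolic and injects into $G$. Suppose the map of universal covers $B_1\map B$ admits the CT map. Then:
\begin{enumerate}
\item $G_1\map G$ admits the CT map if and only if $B_1\map B$ satisfies Mitra's criterion.
\item $G_1$ is quasiconvex in $G$ if and only if $\partial B_1\map\partial B$ is injective.
\end{enumerate}
\end{cor}
\begin{proof}
The orbit maps of a point of $B_1$ and of its image in $B$ identify $B_1\map B$ with $\HAT G_1\map\HAT G$ up to quasiisometry. Apply Theorem \ref{thm: main}, taking for the $K_i$ the local groups over $\YY$ and for the $K'_j$ those over $\YY_1$.
\end{proof}

\section{Examples}\label{sec: example}

\subsection{The groups}
Consider the positive words
$$W_k(x,y)=\prod_{i=100k+1}^{100k+100}x^iy^{2000-i}\qquad(1\leq k\leq9),$$
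each of length $200000$. Put $U_k=W_k(a_1,a_2)$ and $D_k=W_k(d_1,d_2)$. Let $G$ be the group with generators $a_1,a_2,b,c,t_0,t_1,d_1,d_2$ and the following relations, where $j=1,2$:
\begin{align}
&t_0a_jt_0^{-1}=U_j,\qquad t_1a_jt_1^{-1}=U_{j+2},\qquad t_0bt_1^{-1}=U_5,\tag{R1}\\
&t_1bt_0^{-1}=U_6\,b\,U_7,\qquad t_1ct_0^{-1}=U_8\,c\,U_9,\tag{R2}\\
&a_1d_ja_1^{-1}=D_j,\qquad a_2d_ja_2^{-1}=D_{j+2},\qquad cd_jc^{-1}=D_{j+4}.\tag{R3}
\end{align}
Put $s=ct_0$ and
$$K=\langle b\rangle,\quad Q=\langle b,s\rangle,\quad F=\langle d_1,d_2\rangle,\quad M=\langle a_1,a_2,c\rangle,\quad H=\langle F,Q\rangle.$$
In this section a hat means that the left cosets of $K$ are coned off.

\begin{theorem}\label{thm: example}
The group $G$ is hyperbolic and $H$ is free on $b,s,d_1,d_2$. The subgroup $K$ is malnormal and quasiconvex in $G$, and $H\cap gKg^{-1}=\{1\}$ for $g\notin H$. Moreover:
\begin{enumerate}
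\item $H\map G$ does not admit the CT map.
\item $\HAT H\map\HAT G$ admits the CT map.
\item $\HAT H\map\HAT G$ is a proper embedding.
\end{enumerate}
\end{theorem}

We need some preparation for the proof. By a {\em relator} we mean a cyclic permutation of a defining relator or of its inverse. Any $4000$ consecutive letters of $W_k(x,y)$ contain a subword $yx^iy$, and this subword determines $k$ and the position. Hence pieces have length less than $8003$, while relators have length at least $200003$. So the presentation satisfies $C'(1/18)$ and $G$ is hyperbolic. It also follows that the words $U_k$, and likewise the words $D_k$, are Nielsen reduced.

\begin{lemma}\label{lem: splitting}
Let $E=\langle a_1,a_2,c,d_1,d_2\mid \mathrm{(R3)}\rangle$ and $L=\langle a_1,a_2,b,c,t_0,t_1\mid\mathrm{(R1),(R2)}\rangle$. Then $F$ and $M$ are free on the given generators, $G=E*_ML$, and $F\cap M=\{1\}$. The subgroup $L$ is quasiconvex, and $F\map G$ admits the CT map.
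\end{lemma}
\begin{proof}
The group $E$ is a multiple ascending HNN extension of the free group $F$, and its stable letters freely generate $M$. It is hyperbolic by small cancellation.

Let $\Theta$ be the graph with two vertices $0,1$, and with one edge from $i$ to $j$ labelled $x$ for each left side $t_ixt_j^{-1}$ in (R1) and (R2). Map $\Theta$ in two ways to the rose of the free group $V$ on $a_1,a_2,b,c$: by the labels, and by the right sides of the relations. The first map is an immersion, and the seven right sides are Nielsen reduced. So both maps are $\pi_1$-injective. Attaching $\Theta\times[0,1]$ to the rose along these maps gives the presentation complex of $L$. Hence $L$ is an HNN extension of $V$ over $\pi_1(\Theta)$.

It follows that $G=E*_ML$, and that $G$ is an HNN extension of $E*_MV=E*\langle b\rangle$ over $\pi_1(\Theta)$. The associated subgroups are finitely generated subgroups of the free retract $V$ of $E*\langle b\rangle$, so they are undistorted. By Theorem \ref{thm: mitra}(3), each of the inclusions $F<E<E*\langle b\rangle<G$ admits the CT map.

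Killing $d_1,d_2$ defines a retraction $G\map L$. So $L$ is quasiconvex and $F\cap M=\{1\}$.
\end{proof}

A freely reduced word is {\em Dehn reduced} if it does not contain more than half of a relator. We call it {\em taut} if it does not contain more than two thirds of a relator. The following fact is standard; we include the short proof.

\begin{lemma}\label{lem: taut}
Let $\lambda$ be the maximal length of a relator. A taut word $w$ has at most $\lambda|w|_G$ letters. In particular, taut words label uniform quasigeodesics.
\end{lemma}
\begin{proof}
We use induction on $|w|_G$. Suppose $w$ is nonempty, and let $u$ be a geodesic word for the same element. If $w$ and $u$ have the same last letter, delete it and apply the induction hypothesis. Otherwise $wu^{-1}$ is freely reduced. By Greendlinger's lemma \cite[Theorem V.4.4]{LS}, it contains a prefix $p$ of a relator $r=pz$ with $|p|>\frac56|r|$.

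The word $p$ lies neither in $w$ nor in $u^{-1}$. So $w=w_1w_2$, $u=u_1u_2$ and $p=w_2u_2^{-1}$, where $|u_2|>\frac16|r|>|z|$. In $G$ we have $w_1=u_1z$, whence $|w_1|_G<|w|_G$. Since $w_2$ has at most $\lambda$ letters, we are done by induction.
\end{proof}

No relator contains $b^{\pm2}$, or three consecutive letters from $\{b,c,t_0\}^{\pm1}$. This gives the following observation.
\begin{itemize}
\item[$(*)$] {\em If $u$ is a freely reduced word in $b,c,t_0$ and $w$ is Dehn reduced, then the free reduction of $u^{-1}w$ is taut.}
\end{itemize}
In particular $Q_0=\langle b,c,t_0\rangle$ is free on these generators and quasiconvex. Since $Q_0=Q*\langle c\rangle$, the group $Q$ is free on $b,s$ and quasiconvex.

\begin{lemma}\label{lem: malnormal}
If $gb^kg^{-1}\in Q$ with $k\neq0$, then $g\in Q$. Consequently $K$ is malnormal in $G$ and $\partial_hQ\subset\partial_hG$.
\end{lemma}
\begin{proof}
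Let $u$ be a shortest word representing an element of $Q_0gK$. Then $ub^{2k}u^{-1}$ is equal in $G$ to a freely reduced word $v$ in $b,c,t_0$. Suppose $u$ is nonempty. By minimality, $ub^{2k}u^{-1}v^{-1}$ is freely reduced. A subword of it which lies in a relator $r$ cannot contain $b^{\pm2}$, so it has length at most $\frac12|r|+3$. Thus we have a nonempty taut word representing $1$, contradicting Lemma \ref{lem: taut}. Hence $g\in Q_0$. Since free factors are malnormal, $g\in Q$. Malnormality of $K$ follows in the same way.

If $gb^{\pm\infty}\in\Lambda(Q)$, then $Q\cap gKg^{-1}$ is infinite by Lemma \ref{lem: coarse int}. So $g\in Q$, and the point is vertical in $\partial Q$.
\end{proof}

\subsection{The geodesics between points of $M$}
We describe these geodesics by a labelled graph $\Gamma$. Its vertices are the pairs $(n,k)$ with $n\geq0$ and $0\leq k<2^n$. We call $n$ the {\em level}, and put $o=(0,0)$. There are loops labelled $a_1$ and $a_2$ at every vertex. The other edges are
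$$(n,k)\xrightarrow{\,t_i\,}(n+1,2k+i),\qquad (n,k)\xrightarrow{\,b\,}(n,k+1),\qquad(n,2^n-1)\xrightarrow{\,c\,}(n,0),$$
where $i=0,1$, and where $k<2^n-1$ for the $b$-edges. Thus $\Gamma$ is a binary tree with loops attached, in which each level is joined up into a cycle. A word labels at most one path starting at a given vertex.

Let $\tau_v$ be the positive word in $t_0,t_1$ which labels a path from $o$ to $v$. Let $\chi:G\map\Z$ be the homomorphism sending $t_0,t_1$ to $1$ and the other generators to $0$. Then $\chi(\tau_v)$ is the level of $v$.

\begin{lemma}\label{lem: graph}
\begin{enumerate}
\item Every $m\in M$ is represented by a Dehn reduced word which labels a closed path at $o$.
\item If $w$ labels a path from $o$ to $v$, then $w\tau_v^{-1}\in M$. If $w$ is positive, then $w\tau_v^{-1}$ lies in the monoid $M^+$ generated by $a_1,a_2,c$.
\end{enumerate}
\end{lemma}
\begin{proof}
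(1) Every word in $a_1,a_2,c$ labels a closed path at $o$. It suffices to show that Dehn's algorithm preserves this property. This is clear for free reductions. So we need only check that a path labelled by more than half of a relator is part of a closed path labelled by that relator.

For (R3) there are no such paths. For (R1), the path contains an edge coming from the word $U_k$. This edge is a loop at some vertex $v$, and both sides of the relation label closed paths at $v$.

A relation (R2) has the form $t_1xt_0^{-1}=UxU'$, where $x\in\{b,c\}$ and $|U|=|U'|$. A subword containing more than half of the relator therefore contains, up to inversion, either the middle letter $x$ of the right side or the whole left side. By the definition of $\Gamma$, the word $t_1xt_0^{-1}$ labels a path from $v$ to $v'$ if and only if $x$ does. So the required closed path exists in either case.

(2) It suffices to show that $\tau_vx\tau_{v'}^{-1}\in M^+$ for each edge $v\xrightarrow{x}v'$. This is clear for $t_i$-edges and for edges within level $0$. For an edge within level $n+1$, write $\tau_v=\tau_ut_i$ and $\tau_{v'}=\tau_{u'}t_j$. Then $t_ixt_j^{-1}$ is the left side of a relation in (R1) or (R2). The right side is a positive word labelling a path from $u$ to $u'$ within level $n$. We conclude by induction on $n$.
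\end{proof}

The word $s=ct_0$ labels only the paths from $(n,2^n-1)$ to $(n+1,0)$. Hence the reduced words in $b,s$ which label paths starting at $o$ are exactly the prefixes of
$$\rho=sb\,sb^3\,sb^7\cdots sb^{2^n-1}\cdots,$$
and no nonempty prefix labels a closed path.

\begin{lemma}\label{lem: QM}
\begin{enumerate}
\item $Q\cap M=\{1\}$.
\item Suppose $q_n\in Q$ converge to $\xi\in\partial Q\setminus Qb^{-\infty}$. Then $q_nm_n\map\xi$ in $G$ for any $m_n\in M$.
\item $\Lambda(M)\cap\partial_vG=\emptyset$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $q\in Q\cap M$. Let $u$ be its reduced word in $b,c,t_0$, and let $w$ be the word given by Lemma \ref{lem: graph}(1). By $(*)$ and Lemma \ref{lem: taut}, $u=w$. So $u$ is a prefix of $\rho$ which labels a closed path, and $q=1$.

(2) Otherwise, along a subsequence, $d_G(1,[q_n,q_nm_n]_G)$ is bounded. That is, $q_n^{-1}$ is boundedly close to $[1,m_n]_G$. By Lemmas \ref{lem: taut} and \ref{lem: graph}(1), it is boundedly close to an element represented by a Dehn reduced word $w_n$ labelling a path from $o$. Let $u_n$ be the reduced word for $q_n^{-1}$. By $(*)$ and Lemma \ref{lem: taut}, the free reduction of $u_n^{-1}w_n$ has bounded length. So all but boundedly many letters of $u_n$ form a prefix of $w_n$, and hence of $\rho$.

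Passing to a subsequence, we have $q_n=q\pi_n^{-1}$, where $q\in Q$ is fixed and the $\pi_n$ are longer and longer prefixes of $\rho$. The exponents in $\rho$ tend to infinity. So the only accumulation points of $\pi_n^{-1}$ in $\partial Q$ are $b^{-\infty}$ and the points $b^{-j}s^{-1}b^{-\infty}$, $j\geq0$. Thus $\xi\in Qb^{-\infty}$, a contradiction.

(3) Suppose $gb^{e\infty}\in\Lambda(M)$, where $e=\pm1$. Then each point $gb^{ej}$, $j\geq0$, is within a fixed distance of some geodesic $[1,m]_G$ with $m\in M$. By Lemma \ref{lem: graph} we can write $gb^{ej}=m_j\tau_{v_j}x_j$, with $m_j\in M$ and $|x_j|_G$ bounded. Applying $\chi$ shows that the levels of the $v_j$ are bounded. So $\tau_{v_j}x_j$ takes only finitely many values, and therefore $gb^kg^{-1}\in M$ for some $k\neq0$.

To rule this out, let $G$ act on $\mathbb R$ by affine maps. The generators $a_j,d_j$ act trivially, and
$$b(x)=x+1,\qquad c(x)=3x+1,\qquad t_i(x)=(x+i)/2.$$
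These maps satisfy (R1)-(R3). The element $gb^kg^{-1}$ acts as a nontrivial translation, whereas $M$ fixes the point $-1/2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm: example}}
We have $F<E$, $Q<L$ and $F\cap M=Q\cap M=\{1\}$. By the normal form theorem for $E*_ML$, it follows that $H=F*Q$.

Let $T$ be the Bass-Serre tree of the amalgam; its edges are the cosets $gM$. A nontrivial element of $H\cap gKg^{-1}$ fixes a vertex of $T$, so it is conjugate in $H$ into $F$ or $Q$. The retraction $G\map L$ excludes $F$, and then Lemma \ref{lem: malnormal} gives $g\in H$. This proves the assertions preceding (1).

\smallskip
{\em Proof of (1).} Let $\rho_n=sb\,sb^3\cdots sb^{2^n-1}$. It labels a path from $o$ to $v=(n,2^n-1)$, and $\tau_v=t_1^n$. For $e=0,1$, the element $m_{n,e}=\rho_na_1^et_1^{-n}$ lies in $M^+$ by Lemma \ref{lem: graph}(2). So by (R3), $f_{n,e}=m_{n,e}d_1m_{n,e}^{-1}$ is a nontrivial element of $F$. Put
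$$h_{n,e}=\rho_n^{-1}f_{n,e}\rho_n=a_1^e\,t_1^{-n}d_1t_1^n\,a_1^{-e}.$$
The first expression shows that $h_{n,e}\map b^{-\infty}$ in $H$ for both values of $e$. The second shows that $h_{n,1}=a_1h_{n,0}a_1^{-1}$. If the CT map existed, both sequences would converge to $b^{-\infty}$ in $G$, and so $a_1$ would fix this point. This is impossible, because the stabilizer of $b^{-\infty}$ is virtually cyclic, while $\langle a_1,b\rangle<V$ is free of rank two.

\smallskip
{\em Proof of (2).} If $g,g'\in G$ differ by a generator or by an element of $K$, then the edges $gM$ and $g'M$ of $T$ have a vertex in common. This gives the following separation property.
\begin{itemize}
\item[$(**)$] {\em Any path in $G$ or in $\HAT G$ from $g$ to $g'$ meets every coset of $M$ which is an edge of the smallest subtree of $T$ containing $gM$ and $g'M$.}
\end{itemize}
Removing the interior of the edge $M$ splits $T$ into two components. Let $Z\subset G$ be the union of $M$ and all the cosets which are edges of the component containing the vertex $L$. Then $Z$ contains $L$, and it contains every element of $H$ whose first syllable lies in $Q$. By $(**)$, a geodesic with end points in $Z$ can leave $Z$ only along subsegments with end points in $M\subset L$. Since $L$ is quasiconvex, so is $Z$.

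Suppose $h=g_1\cdots g_j$ is in normal form in $F*Q$. By $(**)$, every path from $1$ to $h$ meets each coset $g_1\cdots g_iM$. If $g_j\in F$, the same is true of every path from $1$ to $hZ$. In particular $|h|_{\HAT G}\geq j$, and $d_{\HAT G}(1,hZ)\geq j$ when $g_j\in F$.

Let $h_n\map\xi\in\partial_hH$. By Proposition \ref{prop: cone}(2), we must show that $h_n$ converges in $G$ to a point of $\partial_hG$. The limit is then independent of the sequence, since two sequences can be interleaved. Regard $\xi$ as an infinite reduced word. After translating by an element of $H$, we are in one of three cases.

\smallskip
{\bf Case 1.} \underline{The word $\xi$ has infinitely many syllables.}
Let $h$ consist of the first $j$ syllables of $\xi$, where the last of them lies in $F$. Then $h_n\in hZ$ for all large $n$. Since $Z$ is quasiconvex and $j$ can be arbitrarily large, $d_{\HAT G}(1,[h_n,h_{n'}]_G)\map\infty$ as $n,n'\map\infty$. By \eqref{eq: compare}, $h_n$ converges to a point of $\partial\HAT G$.

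\smallskip
{\bf Case 2.} \underline{The point $\xi$ lies in $\partial F$.}
For large $n$ the first syllable $f_n$ of $h_n$ lies in $F$. We have $f_n\map\xi$ and $f_n,h_n\in f_nZ$. Since $F\cap M=\{1\}$, we have $d_G(1,f_nM)\map\infty$, and so $d_G(1,f_nZ)\map\infty$. Hence $(f_n.h_n)^G\map\infty$ by quasiconvexity of $Z$. By Lemma \ref{lem: splitting}, $f_n$ converges to a point $p\in\partial G$. Therefore so does $h_n$.

Suppose $p=gb^{e\infty}$ with $e=\pm1$. The edges $f_nM$ contain the vertex $E$ of $T$, and the edges $gb^{en}M$ contain the vertex $gL$. Choose an edge $g'M$ between these two vertices. By $(**)$, the geodesic $[f_n,gb^{en}]_G$ meets $g'M$. Hence $g'^{-1}p\in\Lambda(M)$, contradicting Lemma \ref{lem: QM}(3). So $p$ is horizontal.

\smallskip
{\bf Case 3.} \underline{The point $\xi$ lies in $\partial_hQ$.}
For large $n$ the first syllable $q_n$ of $h_n$ lies in $Q$, and $q_n\map\xi$. The geodesic $[1,h_n]_G$ contains a point $q_nm_n$ with $m_n\in M$. By Lemma \ref{lem: QM}(2) these points converge to $\xi$ in $G$, and hence so do the $h_n$. Finally, $\xi\in\partial_hG$ by Lemma \ref{lem: malnormal}.

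\smallskip
{\em Proof of (3).} Suppose $h=g_1\cdots g_j$ is in normal form and $|h|_{\HAT G}\leq R$. Then $j\leq R$, and $|g_1m|_{\HAT G}\leq R$ for some $m\in M$. It suffices to bound $|g_1|_{\HAT H}$ in terms of $R$. Indeed, we may then replace $h$ by $g_1^{-1}h$ and repeat the argument, at most $R$ times in all.

Suppose $g_1\in F$. The retraction $G\map L$ does not increase distances in $\HAT G$. So $|m|_{\HAT G}\leq R$ and $|g_1|_{\HAT G}\leq2R$. Only finitely many elements of $F$ satisfy this inequality, since otherwise they would accumulate at a point of $\partial F$, contradicting Case 2.

Suppose $g_1\in Q$. Let $u$ be the reduced word for $g_1^{-1}$, and let $w$ be the word for $m$ given by Lemma \ref{lem: graph}(1). Write $u=\pi u'$ and $w=\pi w'$, where $\pi$ is their longest common prefix. By $(*)$, $u'^{-1}w'$ labels a uniform quasigeodesic from $1$ to $g_1m$. So $|u'|_{\HAT G}$ and $|w'|_{\HAT G}$ are bounded, by Proposition \ref{prop: cone}(1). Hence $\chi(\pi)=-\chi(w')$ is bounded. Up to its last letter $\pi$ is a prefix of $\rho$, so its length is bounded. Thus $|g_1|_{\HAT G}$ is bounded.

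Since $Q$ is quasiconvex and $\partial_hQ\subset\partial_hG$, both $Q\map G$ and $\HAT Q\map\HAT G$ admit CT maps. By Theorem \ref{thm: main}, the latter satisfies Mitra's criterion. Applying the criterion to the pair $g_1,g_1$ bounds $|g_1|_{\HAT Q}$, and hence $|g_1|_{\HAT H}$. \qed

\subsection{A complex of groups}

\begin{cor}\label{cor: problem}
There are a complex of hyperbolic groups $(\GG,\YY)$ over a finite $2$-complex and a connected subgraph $\YY_1\subset\YY$ such that the following hold:
\begin{enumerate}
\item One vertex group is infinite cyclic and all other local groups are trivial.
\item $\pi_1(\GG,\YY)$ is hyperbolic, the local groups are quasiconvex in it, and $\pi_1(\GG,\YY_1)$ is a free group which injects into it.
\item $B_1$ is a tree, and $B_1\map B$ is a proper embedding which admits the CT map.
\item $\pi_1(\GG,\YY_1)\map\pi_1(\GG,\YY)$ does not admit the CT map.
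\end{enumerate}
In particular, \cite[Problem 2]{ST} has a negative answer.
\end{cor}
\begin{proof}
Add the generator $s$ and the relation $s=ct_0$ to the presentation of $G$, and let $X$ be the universal cover of the presentation complex. The $b$-edges of $X$ form disjoint lines, one for each coset of $K$. Collapse each line to a point. The resulting complex $B$ is simply connected, and $G$ acts cocompactly on it. The vertex stabilizers are the conjugates of $K$, and all other cells have trivial stabilizers. After two barycentric subdivisions, $\YY=G\backslash B$ is a simplicial complex. It carries a complex of groups with fundamental group $G$ and universal cover $B$.

The Cayley tree of $H$ is a subgraph of $X$. Its image $B_1$ in $B$ is a tree, and $H\backslash B_1$ is the subgraph $\YY_1$ formed by the loops $s,d_1,d_2$. Each cell of $B_1$ has the same stabilizer in $H$ as in $G$. So the restriction to $\YY_1$ has fundamental group $H$ and universal cover $B_1$. As in Corollary \ref{cor: complexes}, the map $B_1\map B$ agrees with $\HAT H\map\HAT G$ up to quasiisometry. The result now follows from Theorem \ref{thm: example}.
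\end{proof}

\begin{rem}
(1) Since $K$ is malnormal, distinct vertices of $B$ have stabilizers with trivial intersection. We do not claim that $B$ is CAT(0). That condition appears in \cite[Theorem 4]{ST}, but not in \cite[Problem 2]{ST} or \cite[Theorem 3]{ST}.

(2) If the local groups are not required to be quasiconvex, then \cite[Problem 2]{ST} fails for a simpler reason, even when $\YY_1$ is a vertex. Attach to $X$ one cone over $X$, and one cone over each translate of the Cayley tree of $H$. The result is a bounded, simply connected, cocompact $G$-complex. Its only nontrivial cell stabilizers are those of the cone points, namely $G$ and the conjugates of $H$. Take $\YY_1$ to be the vertex with group $H$. This construction applies equally to the pair of groups in \cite{BR}.
\end{rem}

\end{document}
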